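\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\begin{document}
\title{Extending the $e^{+}e^{-}$ reach for the non-universal gauge boson
$Z'$: strong $U(1)$ loops and a test free of $Z$--$Z'$ mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In topcolor-assisted technicolor (TC2) models, the tree-level contribution
of the non-universal gauge boson $Z'$ to $e^{+}e^{-}\to\tau^{+}\tau^{-}$ is
independent of the strong $U(1)$ coupling $K_1$. We compute the correction
of order $K_1$. It has the same sign as the tree term and exceeds it for
$K_1=0.8$. Most of the two-loop logarithm cancels because the third family
is anomaly free. We also construct combinations of $\tau/\mu$ event ratios
from which the luminosity, the polarization errors and the $Z$--$Z'$ mass
mixing drop out. Take $\sqrt s=500$ GeV, ${\cal L}_{int}=340$ fb$^{-1}$,
beam polarizations of $80\%$ and $60\%$, and $K_1=0.8$. The $95\%$ CL mass
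reach then rises from the published 7.8 TeV to 13 TeV when mixing is
neglected, and it is 11 TeV for arbitrary mixing. With 4 ab$^{-1}$ the
mixing-independent reach is 14--19 TeV, depending on how well the $\tau$
efficiency is known. At the same coupling, the Born-level reach implied by
recent ILC and FCC-ee projections for this channel rises by $40\%$ or more.
\end{abstract}

\vspace{1cm}\noindent{\bf PACS number(s)}: 12.60.Cn, 12.60.Nz, 13.66.De,
14.70.Pw

\newpage

The standard model (SM) gives all three generations the same gauge
interactions and offers no reason for the large top quark mass. In
topcolor-assisted technicolor (TC2) models [1] the third generation feels a
separate, strong hypercharge interaction, whose breaking leaves a massive
non-universal gauge boson $Z'$. The same gauge structure has recently been
proposed as an explanation of the flavor hierarchies, under the name of
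deconstructed hypercharge [2].

Such a $Z'$ couples weakly to light quarks, which limits its production at
hadron colliders. A linear $e^{+}e^{-}$ collider (LC) can see it far below
its pole, through interference with photon and $Z$ exchange. Yue and Yu [3]
studied this effect at Born level, neglecting $Z$--$Z'$ mixing, and
identified $\tau$ pairs as the best channel. For $\sqrt s=500$ GeV and
${\cal L}_{int}=340$ fb$^{-1}$ they obtained a reach of 7.8 TeV. It hardly
depends on the strong coupling $K_1$, and systematic errors keep it from
growing with the luminosity.

More recent projections for fermion pairs exist for the ILC [4] and for
FCC-ee [5]. They are given for benchmark $Z'$ models or for contact
operators taken one at a time. Ref.~[5] includes renormalization group
effects and emphasizes the $\tau/\mu$ ratio as a clean observable. Fits to
$Z$-pole data [2,6,7] can be very sensitive, but they rely on the size of
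the $Z$--$Z'$ mixing, which depends on the symmetry breaking sector and can
vanish [6]. Loinaz and Takeuchi [8] avoided this model dependence by
fitting $Z$-pole vertex corrections, including the one from $Z'$ exchange.
The logarithms generated by four-fermion operators are known in general
[9], and their importance for third-family interactions was stressed in
Ref.~[10].

In this paper we derive the full term of order $K_1s/M_{Z'}^2$ in
$e^{+}e^{-}\to\tau^{+}\tau^{-}$ above the $Z$ pole, together with its
two-loop logarithm. We then construct tests that hold for any $Z$--$Z'$
mass mixing and find their reach. The one-loop integrals are standard. What
is new, to our knowledge, is the resulting amplitude, the cancellation that
stabilizes it, the tests and the mass limits. We use only the $\tau$
channel because, unlike $b$ and $t$, it receives no direct contribution
from colorons or top-pions. All numbers follow from the closed formulas
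below, and no simulation is involved.

The $Z'$ arises from two $U(1)$ groups, one acting on the third family and
one on the light families. Its couplings are [1,3]
\begin{equation}
{\cal L}_{Z'}=Z'_\mu\Big[G\sum_{f\in 3}Y_f\,\bar f\gamma^\mu f
-g_1\tan\theta'\sum_{f\in 1,2}Y_f\,\bar f\gamma^\mu f\Big],\qquad
G=g_1\cot\theta'=\sqrt{4\pi K_1}.
\end{equation}
The sums run over chiral fermions of hypercharge $Y_f$, and $g_1=e/C_W$.
As in Ref.~[3], we take $K_1\le1$ and assume no kinetic mixing between the
two $U(1)$ groups at the $Z'$ mass $M$. We neglect the masses of all
fermions except the top quark, and define
\begin{equation}
x=\frac{s}{M^2},\qquad \ell=\ln\frac{M^2}{s},\qquad
k=\frac{G^2}{24\pi^2}=\frac{K_1}{6\pi}.
\end{equation}

Let $\alpha,\beta=L,R$ be the chiralities of the electron and of the final
lepton, with $Y_L=-\frac12$ and $Y_R=-1$. In units of $e^2/s$, the SM
helicity amplitudes for $\mu$ and $\tau$ pairs are
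\begin{equation}
A_{\alpha\beta}=1+\chi z_\alpha z_\beta,\qquad \chi=\frac{s}{s-M_Z^2},\qquad
z_L=\frac{S_W^2-\frac12}{S_WC_W},\qquad z_R=\frac{S_W}{C_W}.
\end{equation}
For beam polarizations $P_e$ and $P_{\bar e}$ the cross section is [11]
\begin{equation}
\frac{d\sigma}{d\cos\theta}=\frac{3\sigma_0}{8}\Big[
(1+\cos\theta)^2(\rho_LA_{LL}^2+\rho_RA_{RR}^2)
+(1-\cos\theta)^2(\rho_LA_{LR}^2+\rho_RA_{RL}^2)\Big],
\end{equation}
where $\rho_{R,L}=(1\pm P_e)(1\mp P_{\bar e})/4$ and
$\sigma_0=4\pi\alpha_e^2/3s$.

We now show that, to first order in $1/M^2$ and including the loops of
order $K_1$,
\begin{equation}
A^\tau_{\alpha\beta}-A^\mu_{\alpha\beta}
=-Y_\beta\,(F_\gamma+z_\alpha F_Z)+A_{\alpha\beta}Y_\beta^2\,V,
\end{equation}
with
\begin{equation}
F_\gamma=x\Big\{1+k\Big[\frac{10}{3}\,\ell+\frac53\,\Delta_t\Big]\Big\},
\qquad V=kx\Big(\ell+\frac{11}{6}\Big).
\end{equation}
The top mass correction $\Delta_t$ is given in Eq.~(10). All dependence on
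the $Z$--$Z'$ mixing is contained in $F_Z$. We keep only real parts, since
the imaginary parts can interfere only with the $Z$ width term, which is
negligible far above the pole.

Consider first the tree graph. Bars denote $\overline{\rm MS}$ parameters
at the scale $M$. The angle $\theta'$ cancels between the electron and
$\tau$ vertices, so $Z'$ exchange adds $Y_\alpha Y_\beta s/(C_W^2\bar M^2)$
to $A^\tau_{\alpha\beta}$. Since $-Y_\alpha/C_W^2=1+(S_W/C_W)z_\alpha$,
this has the form (5) with $F_\gamma=s/\bar M^2$ and
$F_Z=(S_W/C_W)F_\gamma$. The muon amplitude receives the same term
multiplied by $-\tan^2\theta'\simeq-0.01/K_1$. That piece increases the
difference (5), and we drop it.

Two kinds of one-loop graph carry the factor $G^2$. In the first, the
electron emits a photon or a $Z$, which turns into a $Z'$ through a
third-family loop. A fermion with mass $m$, $N$ colors and chiral couplings
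$a_{L,R}$, $b_{L,R}$ to two vector fields $V_a$, $V_b$ adds
$-\Sigma_{ab}V_a\!\cdot\!V_b$ to the effective Lagrangian, where [12]
\begin{equation}
\Sigma_{ab}=\frac{N}{24\pi^2}\Big[(a_Lb_L+a_Rb_R)\,sP(s)
-3(a_L-a_R)(b_L-b_R)\,m^2B(s)\Big].
\end{equation}
With $p=y(1-y)$, the two functions are
\begin{equation}
P=-6\int_0^1\!dy\;p\,\ln\frac{m^2-ps-i0}{M^2},\qquad
B=-\int_0^1\!dy\,\ln\frac{m^2-ps-i0}{M^2}.
\end{equation}
Eliminating the $Z'$ at $s\ll M^2$ gives
$-(J'-\Sigma_{\gamma Z'}A-\Sigma_{ZZ'}Z)^2/2\bar M^2$, where $J'$ is the
current in Eq.~(1). The photon and $Z$ couplings of $\tau_\beta$ therefore
shift by $\bar GY_\beta\Sigma_{\gamma Z'}/\bar M^2$ and
$\bar GY_\beta\Sigma_{ZZ'}/\bar M^2$.

The second shift contributes only to $F_Z$. So does any tree-level mass
mixing, which simply adds a constant to $\Sigma_{ZZ'}$. Mixing also changes
the $Z$ propagator and the electron vertex, but these changes are common to
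$\mu$ and $\tau$ and cancel in Eq.~(5). For the photon $a_L=a_R$, so the
$B$ term is absent and
\begin{equation}
F_\gamma=\frac{s}{\bar M^2}\Big[1+\bar k\sum_{f=\tau,b,t}b_f\,
{\rm Re}\,P_f(s)\Big],\qquad b_f=N_fQ_f(Y_{f_L}+Y_{f_R}).
\end{equation}
The weights $b_\tau=\frac32$, $b_b=\frac16$ and $b_t=\frac53$ are all
positive, and their sum is $\frac{10}{3}$. For a massless fermion
${\rm Re}\,P=\ell+\frac53$. For the top quark
${\rm Re}\,P=\ell+\frac53+\Delta_t$, and above threshold
\begin{equation}
\Delta_t=\ln\frac4r+r-v\Big(1+\frac r2\Big)\ln\frac{1+v}{1-v},\qquad
r=\frac{4m_t^2}{s},\quad v=\sqrt{1-r}.
\end{equation}

It remains to express $\bar M$ through the mass. By Eq.~(7) and
$\sum_{f\in3}N_fY_f^2=\frac{10}{3}$, the inverse $Z'$ propagator at
$s\gg m_t^2$ is $s[1+\frac{10}{3}\bar kP(s)]-\bar M^2$. We define $M$ as
the on-shell mass, at which its real part vanishes, so that
$\bar M^2=M^2(1+\frac{50}{9}\bar k)$. We define $K_1$ by the strength of
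$Z'$ exchange at zero momentum, $4\pi K_1/M^2=\bar G^2/\bar M^2$. Then
$\bar k/\bar M^2=k/M^2$ and $1/\bar M^2=(1-\frac{50}{9}k)/M^2$. On
inserting these in Eq.~(9), the constants $\frac53$ cancel and we obtain
$F_\gamma$ of Eq.~(6).

In the second kind of graph a $Z'$ is exchanged between the two $\tau$
leptons. This multiplies their photon and $Z$ couplings by a common factor
$1+\delta_\beta$. The Feynman parameter form of the vertex [12], for
massless fermions and a massive vector, subtracted at $s=0$, is
\begin{equation}
\delta_\beta=-\frac{G^2Y_\beta^2}{8\pi^2}\int_0^1\!dy\int_0^1\!du\,(1-u)
\Big\{\ln\Big[1+\frac{\epsilon p(1-u)^2}{u}\Big]
+\epsilon\,\frac{u+p(1-u)^2}{u+\epsilon p(1-u)^2}\Big\},
\end{equation}
with $\epsilon=-s/M^2$. To first order in $\epsilon$ the two $u$ integrals
are
\[
\epsilon p\Big[\ln\frac1{\epsilon p}-\frac56\Big]\qquad{\rm and}\qquad
\frac\epsilon2+\epsilon p\Big[\ln\frac1{\epsilon p}-\frac{11}6\Big].
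\]
Because $\int p\,dy=\frac16$ and $\int p\ln p\,dy=-\frac5{18}$, their sum
integrates to $\frac\epsilon3[\ln(1/\epsilon)+\frac{11}{6}]$. Continuing to
$s>0$ gives ${\rm Re}\,\delta_\beta=Y_\beta^2V$. Every other one-loop
correction to $Z'$ exchange is of relative order $\alpha_e$ or is
suppressed by a further power of $M^2$. This establishes Eqs.~(5) and (6).

For $K_1=0.8$ and $\ell\simeq6.5$ the loop terms are larger than the tree
term, so the next order must be examined. We work at order $1/M^2$ and at
lowest order in the SM couplings. Below $M$, the coupling $K_1$ appears
only in the coefficients of dimension-six operators, and two insertions of
these cost $1/M^4$. The amplitude thus consists of tree graphs and one-loop
graphs with a single insertion. It contains only one power of $\ell$ at any
order in $K_1$.

The coefficient of $\ell$ is fixed by the third-family operators
$-\frac12\sum C_{fg}J_f\!\cdot\!J_g$, where $J_f^\mu=\bar f\gamma^\mu f$.
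The closed loop in $F_\gamma$ is proportional to
$\sum_gN_gQ_gC_{\beta g}$, and the vertex term is proportional to
$C_{\beta\beta}$. In the one-loop correction to $C_{fg}$, the $Z'$
self-energy is already included in our definition of $K_1$. The vertex and
wave function corrections cancel at zero momentum by the Ward identity.
Only the box and crossed box remain. In Feynman gauge their sum is
\begin{equation}
\frac{G^4Y_f^2Y_g^2}{4}\int\!\frac{d^4q}{(2\pi)^4}\,
\frac{\gamma^\mu\gamma^\rho\gamma^\nu\otimes
(\gamma_\nu\gamma_\rho\gamma_\mu-\gamma_\mu\gamma_\rho\gamma_\nu)}
{q^2(q^2-M^2)^2}.
\end{equation}
The Dirac structure equals $-12h_fh_g\,\gamma^\mu\otimes\gamma_\mu$, where
$h=\pm1$ is the chirality, and the integral equals $-i/16\pi^2M^2$. Adding
the tree graph $-iG^2Y_fY_g\,\gamma^\mu\otimes\gamma_\mu/M^2$, we find
\begin{equation}
C_{fg}=\frac{4\pi K_1}{M^2}\,Y_fY_g
\Big[1-\frac{3K_1}{4\pi}\,h_fh_gY_fY_g\Big].
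\end{equation}
The correction to the logarithm in $F_\gamma$ is therefore proportional to
\begin{equation}
\sum_{g\in3}h_gN_gQ_gY_g^2=\Big(-1+\frac89-\frac19\Big)
-\Big(-\frac14+\frac1{18}-\frac1{36}\Big)=0 .
\end{equation}
This is an anomaly cancellation condition of the third family. The dominant
loop term thus has no correction of order $K_1^2\ell$. The smaller vertex
logarithm is multiplied by $1-3K_1Y_\beta^2/4\pi$, which lowers the masses
quoted below by about $1\%$ at $K_1=0.8$. We do not include this change.

Equation (5) already improves existing projections. Write
$F_Z=(S_W/C_W)F_\gamma+\xi$, so that $\xi=0$ corresponds to neglecting the
mixing, as in Ref.~[3]. For $\sqrt s\ge160$ GeV all four $A_{\alpha\beta}$
are positive, and $V>0$. For $\xi=0$ it follows that
\begin{equation}
\delta(A_{\alpha\beta}^2)
=2A_{\alpha\beta}\Big[\frac{Y_\alpha Y_\beta}{C_W^2}F_\gamma
+A_{\alpha\beta}Y_\beta^2V\Big]
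\ge\frac{F_\gamma}{x}\,\delta(A_{\alpha\beta}^2)_{\rm Born}>0 .
\end{equation}
By Eq.~(4), the excess of $\tau$ pairs in every angular bin and for every
polarization is at least $F_\gamma/x$ times its Born value. Consider a
Born-level limit $M_0$ obtained from a counting experiment, or from a
$\chi^2$ with independent bin errors. It is replaced by a limit no smaller
than the solution of $M^2=M_0^2F_\gamma/x$.

For a sharper statement we need explicit observables. In a given sample,
defined by a beam setting and an angular range, let
\begin{equation}
D=\ln\frac{N_\tau/\varepsilon_\tau}{N_\mu/\varepsilon_\mu},\qquad
{\rm Var}\,D=\frac{1/\varepsilon_\tau+1/\varepsilon_\mu}
{{\cal L}\,\sigma_0S}.
\end{equation}
Here $N$ are the event numbers, $\varepsilon$ the efficiencies, ${\cal L}$
the luminosity of the sample and $\sigma_0S$ its SM cross section. The two
final states are recorded together. Hence $D=0$ in the SM, up to calculable
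lepton mass effects, whatever the true luminosity and polarizations are.
Flavor-universal corrections such as the oblique parameters cancel as well.
A relative error $\delta_\varepsilon$ on $\varepsilon_\tau/\varepsilon_\mu$
shifts all $D$ equally. A combination $\Theta=\sum_iw_iD_i$ of disjoint
samples therefore has
\begin{equation}
(\delta\Theta)^2=\sum_iw_i^2\,{\rm Var}\,D_i
+\Big(\sum_iw_i\Big)^2\delta_\varepsilon^2 .
\end{equation}
We use the criterion of Ref.~[3], $\chi^2=(\Theta/\delta\Theta)^2>3.84$.

We take $\alpha_e=1/128.8$, $S_W^2=0.2315$, $M_Z=91.187$ GeV and $m_t=173$
GeV. At $\sqrt s=500$ GeV this gives $\sigma_0=393.3$ fb, $\Delta_t=0.970$,
$z_L=-0.6366$, $z_R=0.5489$ and
\[
A_{LL}=1.4192,\qquad A_{RR}=1.3116,\qquad A_{LR}=A_{RL}=0.6386 .
\]
The sums $S_\alpha=\sum_\beta A_{\alpha\beta}^2$ and their shifts are
\begin{align}
S_R&=2.128, & \delta S_R&=3.262\,(F_\gamma+z_RF_Z)+3.644\,V,\\
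S_L&=2.422, & \delta S_L&=2.696\,(F_\gamma+z_LF_Z)+1.823\,V.
\end{align}
We call the setting with $P_e>0>P_{\bar e}$ the $+$ setting, and the
reversed one the $-$ setting. Table 1 lists $S$ and $D=\delta S/S$ for each
sample. The forward hemisphere contains $7/8$ of the first term of Eq.~(4)
and $1/8$ of the second.

\begin{table}[htb]
\begin{center}
\begin{tabular}{clcrrr}\hline
$(|P_e|,|P_{\bar e}|)$ & sample & $S$ & $F_\gamma$ & $F_Z$ & $V$\\ \hline
$(0.8,0.6)$ & $+$ & 1.581 & 1.520 & 0.794 & 1.683\\
 & $-$ & 1.786 & 1.123 & $-0.672$ & 0.775\\ \hline
$(0.8,0.3)$ & $+$ & 1.330 & 1.506 & 0.742 & 1.651\\
 & $-$ & 1.491 & 1.134 & $-0.631$ & 0.801\\
 & $-$, forward ($F$) & 1.115 & 0.810 & $-0.427$ & 0.611\\
 & $-$, backward ($B$) & 0.376 & 2.097 & $-1.237$ & 1.363\\ \hline
\end{tabular}
\end{center}
\caption{SM rates $S$ and the coefficients of $F_\gamma$, $F_Z$ and $V$ in
$D$ at $\sqrt s=500$ GeV.}
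\end{table}

We start with the collider of Ref.~[3], which has 340 fb$^{-1}$,
polarizations $(0.8,0.6)$, $\varepsilon_\tau=\varepsilon_\mu=0.95$ and no
efficiency error. If all the luminosity is taken in the $+$ setting, we use
\begin{equation}
\Theta_1=D_+/1.956=F_\gamma+0.861\,V+0.406\,\xi,\qquad
\delta\Theta_1=1.614\times10^{-3}.
\end{equation}
Reversing the beams reverses the sign of the $F_Z$ term, because $z_L$ and
$z_R$ have opposite signs. The mixing can therefore be removed. With the
luminosity shared equally between the two settings,
\begin{equation}
\Theta_2=0.351D_++0.415D_-=F_\gamma+0.913\,V,\qquad
\delta\Theta_2=2.344\times10^{-3}.
\end{equation}
For any test of the form $\Theta=F_\gamma+cV$, Eq.~(6) gives the reach as
the solution of
\begin{equation}
M^2=\frac{s}{T}\Big\{1+\frac{K_1}{6\pi}\Big[\frac{10}{3}\,\ell
+\frac53\,\Delta_t+c\Big(\ell+\frac{11}{6}\Big)\Big]\Big\},\qquad
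T=1.96\,\delta\Theta .
\end{equation}
For example, $\Theta_2$ at $K_1=0.8$ gives $\ell=6.20$, a factor $2.256$ in
braces, and $M=11.1$ TeV. The results are collected in Table 2.

\begin{table}[htb]
\begin{center}\small
\begin{tabular}{cccccccccc}\hline
 & & & & & & \multicolumn{4}{c}{$K_1$}\\
${\cal L}_{int}$ & test & mixing & $\delta_\varepsilon$ & $10^3T$ & Born
& 0.2 & 0.5 & 0.8 & 1\\ \hline
340 fb$^{-1}$ & Ref.~[3] & none & 0 & -- & 7.8 & -- & -- & -- & --\\
 & $\Theta_1$ & $\xi=0$ & 0 & 3.16 & 8.9 & 10.1 & 11.9 & 13.5 & 14.5\\
 & $\Theta_1$ & $\xi=0$ & 0.22\% & 3.88 & 8.0 & 9.1 & 10.7 & 12.1 & 13.0\\
 & $\Theta_2$ & any & 0 & 4.59 & 7.4 & 8.4 & 9.8 & 11.1 & 11.9\\
 & $\Theta_2$ & any & 0.22\% & 5.69 & 6.6 & 7.5 & 8.7 & 9.9 & 10.6\\ \hline
4 ab$^{-1}$ & $\Theta_2$ & any & 0 & 1.65 & 12.3 & 14.2 & 16.9 & 19.3 & 20.8\\
 & $\Theta_4$ & any & 0.22\% & 2.95 & 9.2 & 10.5 & 12.4 & 14.1 & 15.1\\
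 & $\Theta_3$ & any & free & 4.82 & 7.2 & 8.1 & 9.5 & 10.7 & 11.5\\ \hline
\end{tabular}
\end{center}
\caption{Reach in $M$ (TeV) at $95\%$ CL for $\sqrt s=500$ GeV. The Born
column omits the loop terms in Eq.~(22).}
\end{table}

The reach now grows with $K_1$. With the assumptions of Ref.~[3] it is 13.5
TeV at $K_1=0.8$. (Our formulas give 6.5 TeV for the Born-level cross
section test of Ref.~[3] in the $+$ setting. We compare with the larger,
published value.) Even if the mixing vanishes at the scale $M$, the top
loop regenerates some of it. The $B$ term of Eq.~(7) gives
\[
\xi\simeq-\frac{9\chi\,m_t^2}{4S_WC_W\,s}\,kx\,{\rm Re}\,B
=-0.66\,kx\,(\ell+2.81),
\]
and the other loop contributions to $\xi$ are about ten times smaller. This
lowers 13.5 TeV to 13.2 TeV. The limits from $\Theta_2$ are unaffected.

We next turn to higher luminosity. The ILC plan [4] has 4 ab$^{-1}$ at 500
GeV with polarizations $(0.8,0.3)$, of which 1.6 ab$^{-1}$ is taken in each
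of the $\pm$ settings. We adopt the efficiencies $\varepsilon_\tau=0.90$
and $\varepsilon_\mu=0.98$ that Ref.~[4] quotes at 250 GeV. We combine its
systematic errors of $0.2\%$ and $0.1\%$ into
$\delta_\varepsilon^2=5\times10^{-6}$, taken as fully correlated between
samples. The weights in $\Theta_2$ become $0.352$ and $0.414$. Its
statistical error is $0.84\times10^{-3}$, and its total error is
$1.91\times10^{-3}$.

The efficiency error dominates here, but it too can be removed. Table 1
shows that
\begin{equation}
\Theta_3=0.3914\,D_+-0.9565\,D_F+0.5651\,D_B=F_\gamma+0.832\,V
\end{equation}
contains no $F_Z$ and has weights that sum to zero. It requires only that
$\varepsilon_\tau/\varepsilon_\mu$ be the same in the three samples, or
that its variation be known. Its error, $2.46\times10^{-3}$, is purely
statistical, so its reach keeps growing at least as fast as
${\cal L}_{int}^{1/4}$. The covariance of $\Theta_2$ and $\Theta_3$ is
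$-1.7\times10^{-8}$. The combination
$\Theta_4=0.62\,\Theta_2+0.38\,\Theta_3=F_\gamma+0.882\,V$ then has an
error of $1.505\times10^{-3}$, which gives 14.1 TeV at $K_1=0.8$.

We can now compare with the recent projections, again at $K_1=0.8$. By
Eq.~(15), a Born-level limit of 10, 15 or 20 TeV from $\tau$ pairs at 500
GeV becomes at least 14.2, 21.9 or 29.8 TeV for $\xi=0$. For FCC-ee,
Ref.~[5] projects relative errors of $(1.6,\,3.5,\,9.7)\times10^{-4}$ on
the normalized $\tau$ rate at $\sqrt s=163$, 240 and 365 GeV. The Born
shifts of the unpolarized rate at these energies are
$(1.19,\,1.28,\,1.31)\,x$, so the errors correspond to $M_0=13.2$ TeV. At
all three energies Eq.~(8) gives
${\rm Re}\,P_f-\frac53\ge\ln[M^2/(365\,{\rm GeV})^2]-0.2$. Equation (15)
then raises the limit to 19 TeV for $\xi=0$.

The $\tau$ observables at the $Z$ pole are much weaker once the mixing is
left free, as in the approach of Ref.~[8]. There
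$\delta z_\beta=z_\beta Y_\beta^2V+Y_\beta\eta$, with $V$ taken at
$s=M_Z^2$ and $\eta$ unknown. The partial width and the polarization
asymmetry shift by
\[
\delta\ln\Gamma_\tau=1.14V-0.65\eta,\qquad
\delta{\cal A}_\tau=-0.73V+2.55\eta .
\]
The combination free of $\eta$ is
$\delta\ln\Gamma_\tau+0.256\,\delta{\cal A}_\tau=0.95V$. The FCC-ee errors
listed in Ref.~[5] determine it to $1.1\times10^{-4}$, which corresponds to
a reach of about 4 TeV. In models that fix the mixing at a large value,
$Z$-pole fits [2,7] can reach higher masses than ours, and we do not claim
to improve on those.

Our numbers have the following limitations. As in Ref.~[3], the SM rates
are at Born level, without initial state radiation or backgrounds. We have
not computed the non-logarithmic terms of order $K_1^2$, or the corrections
from QCD, colorons and Yukawa couplings. An error of $20\%$ on the whole
loop term would change $M$ by about $6\%$ at $K_1=0.8$. The $Z'$ is broad,
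with $\Gamma/M=5K_1/9$, and at $K_1=0.8$ the real part of its complex pole
mass lies about $9\%$ below the on-shell mass used here.

Finally, our loops contain only SM fermions, whereas a complete model has
further matter. A multiplet lighter than the $Z'$ whose hypercharge comes
entirely from the strong $U(1)$ adds a logarithm with a positive
coefficient, proportional to $\sum Y^2$, to $F_\gamma$. One charged only
under the weak $U(1)$ contributes at order $\alpha_e$. One charged under
both groups can contribute with either sign, and must be added to Eq.~(9)
model by model.

To summarize, the strong $U(1)$ coupling of TC2 models cancels from the
Born amplitude of $e^{+}e^{-}\to\tau^{+}\tau^{-}$, but it returns at one
loop and more than doubles the signal for $K_1=0.8$. The enhancement is
stable against the two-loop logarithm. At this coupling, a 500 GeV LC with
340 fb$^{-1}$ can probe the $Z'$ up to 13 TeV under the assumptions that
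previously gave 7.8 TeV, and up to 11 TeV whatever the $Z$--$Z'$ mass
mixing. With 4 ab$^{-1}$, the mixing-independent reach is 14 TeV for the
projected systematic errors and 19 TeV if the $\tau$ efficiency error can
be made negligible.

\end{document}
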